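\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Qut}{Qut}

\title{A Short Proof of the Classification of Quantum Graphs on $M_2$
and their Quantum Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matsuda \cite{Matsuda} classified the undirected reflexive quantum graphs on
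$M_2$ and showed that their quantum automorphism groups are $SO(3)$ and $O(2)$
for the trace, and $SO_q(3)$ and $\T$ for the other faithful states.
We give a short self-contained proof for all faithful states.
The classification comes down to diagonalizing one $2\times2$ matrix.
The quantum group $SO_q(3)$ is obtained by placing two unitaries on the
antidiagonal of a block matrix, which replaces the use of So{\l}tan's theorem
and requires no tensor categories.
\end{abstract}

\section{Introduction}

Quantum graphs go back to Duan, Severini, Winter \cite{DSW} and Weaver
\cite{Weaver}, who described them by operator systems and quantum relations.
Musto, Reutter, Verdon \cite{MRV} described them by adjacency operators, and
Brannan et al.\ \cite{Bigalois} allowed nontracial states and attached to each
quantum graph a quantum automorphism group in the spirit of Wang \cite{Wang}.

Matsuda \cite{Matsuda} worked out the case of $M_2$: each faithful state
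carries four undirected reflexive quantum graphs up to isomorphism, and their
quantum automorphism groups are $SO(3)$, $O(2)$, $SO_q(3)$, or $\T$.
He found the graphs by solving quadratic equations in the entries of the
adjacency operator, once for the trace and once for the other states.
Gromada \cite{Gromada} independently settled the tracial case by means of edge
spaces and the Lie algebra $\mathfrak{su}(2)$. Kiefer, Sch\"afer \cite{KS}
extended this approach to directed graphs and all faithful states, using the
framework of Wasilewski \cite{Wasilewski} and a classification of lines in
$\C^2$ and $\C^3$.

The hardest step is to identify the quantum automorphism group of the trivial
graph with $SO_q(3)$. In \cite{Matsuda} this is quoted from So{\l}tan
\cite{Soltan}, and the other groups are cut out of it. So{\l}tan's proof
establishes the twenty relations of Podle\'s \cite[Proposition 3.1]{Podles},
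with the help of the Fuglede--Putnam theorem and a spectral analysis of one
generator. Another route goes through the representation theory of free
quantum groups; see Banica \cite[Corollary 4.1]{Banica99}, Bichon
\cite[section 7]{Bichon}, and Gromada \cite{GromadaProj}.
Our aim is to prove the whole result, including this step, directly from the
definitions.

\subsection{Presentation of results}

In section 2, we fix the definitions and check that the Schur product on $M_2$
is ordinary composition of operators on a four-dimensional Hilbert space.
This is a form of the known correspondence between adjacency operators and
projections \cite{MRV,Gromada,Daws,Wasilewski}, and we prove the part we need.

In section 3, we classify the graphs (Theorem \ref{thm:class}).
Taking complements, as in \cite{Matsuda,KS}, leaves only the operators
$x\mapsto x+axa^*$. Self-adjointness then makes $a$, up to a phase, a
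Hermitian matrix commuting with the density matrix. The ingredients are
familiar, but in this order they cover every state at once, with no Pauli
coordinates and no orbits of subspaces.

In section 4, we determine the quantum automorphism groups (Theorems
\ref{thm:14} and \ref{thm:23}). The main simplification is here.
Like any unital representation of $M_2$, the universal coaction is conjugation
by a unitary $V$. Unitarity of its coefficient matrix says that a twisted
conjugate $V^\sharp$ is also unitary. Then
\[
\begin{pmatrix}0&V\\V^\sharp&0\end{pmatrix}
\]
satisfies the defining relations of $SU_q(2)$, and the identification with
$SO_q(3)$ follows, directly at the level of $C^*$-algebras.
We have not seen this argument elsewhere, but it has clear precursors.
Bichon, Dubois-Violette \cite{BDV} use antidiagonal matrices, formed from a
unitary and its conjugate, to model half-commutative orthogonal quantum groups.
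Biunitaries describe quantum symmetries of matrix algebras in Brannan, Harris,
Todorov, Turowska \cite{BHTT}. The fact behind the argument, that free unitary
and free orthogonal quantum groups have the same projective version, comes from
Banica \cite{Banica97}; see also \cite[Theorem 4.1]{GromadaProj}.

For completeness we close section 4 with the quantum isomorphisms to classical
graphs found in \cite{Matsuda,Gromada}, following Gromada's description by
Cayley graphs. The theorems below are all contained in \cite{Matsuda}; our
contribution is the proof. Only the final Corollary \ref{cor:monoidal}, which
is an application, quotes a theorem on quantum groups.

\section{Preliminaries on quantum graphs}

We write $\dagger$ for the adjoint of a map between GNS spaces, and $*$ for
all other adjoints and involutions. Inner products are linear in the second
variable.

\subsection{Quantum sets}

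\begin{dfn}[{Brannan et al.\ \cite[Definition 3.1]{Bigalois}}]
Let $B$ be a finite dimensional $C^*$-algebra with multiplication
$m:B\otimes B\to B$ and a faithful state $\psi$. Let $L^2(B,\psi)$ be $B$ with
the inner product $\langle x|y\rangle=\psi(x^*y)$. The pair $(B,\psi)$ is a
\emph{quantum set} if $mm^\dagger=\delta^2\id$ for some $\delta>0$.
\end{dfn}

After diagonalizing its density matrix, any faithful state on $M_2$ becomes
\[
\omega_q=\Tr(Q\,\cdot),\qquad
Q=\diag(Q_1,Q_2)=\frac{1}{1+q^2}\diag(1,q^2),\qquad 0<q\le1.
\]
We fix such a $q$; the trace is the case $q=1$. The matrix units $e_{ij}$ are
orthogonal with $\langle e_{ij}|e_{ij}\rangle=Q_j$. Hence the vectors
$\tilde e_{ij}=Q_j^{-1/2}e_{ij}$ form an orthonormal basis (ONB), which we
order as $11,12,21,22$, and
\begin{equation}\label{eq:comult}
m^\dagger e_{ij}=\sum_k Q_k^{-1}\,e_{ik}\otimes e_{kj}.
\end{equation}
Thus $(M_2,\omega_q)$ is a quantum set with $\delta^2=\Tr Q^{-1}$, that is,
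$\delta=q+q^{-1}$.

\subsection{Quantum graphs}

\begin{dfn}[{Musto, Reutter, Verdon \cite[Definition 5.1]{MRV},
Brannan et al.\ \cite[Definition 3.4]{Bigalois}, Matsuda \cite{Matsuda}}]
The \emph{Schur product} of linear maps on a quantum set $(B,\psi)$ is
$A\bullet A'=\delta^{-2}m(A\otimes A')m^\dagger$.
A \emph{quantum graph} is a triple $\G=(B,\psi,A)$ with $A\bullet A=A$. It is
\begin{itemize}
\item \emph{real} if $A(x^*)=A(x)^*$ for all $x$;
\item \emph{undirected} if it is real and $A^\dagger=A$;
\item \emph{reflexive} if $A\bullet\id=\id$;
\item \emph{$d$-regular} if $A1=d1$ and $\psi A=d\psi$.
\end{itemize}
We put $J=\delta^2\psi(\cdot)1=\delta^2|1\rangle\langle1|$ and call
$A^c=\id+J-A$ the \emph{complement} of $A$.
\end{dfn}

Let $E$ be the vector space $M_2$ with a second inner product
\[
(a|b)=\Tr(Ra^*b),\qquad
R=\delta^{-2}Q^{-1}=\delta^{-1}\diag(q,q^{-1}).
\]
The identity matrix $1$ is a unit vector of $E$. We write $|a)(b|$ for the
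operator $c\mapsto(b|c)a$ on $E$.

\begin{lem}[{cf.\ Wasilewski \cite[Proposition 3.30]{Wasilewski}}]
\label{lem:schur}
The formula $\Theta\bigl(|a)(b|\bigr)(x)=axb^*$ defines a linear bijection
$\Theta$ from $B(E)$ onto the space of linear maps $M_2\to M_2$. It satisfies
$\Theta\bigl(|1)(1|\bigr)=\id$ and $\Theta(\id_E)=J$. Moreover $\Theta(p)$ is
a real reflexive quantum graph on $(M_2,\omega_q)$ if and only if $p$ is an
orthogonal projection whose range contains $1$.
\end{lem}

\begin{proof}
Put $\theta_{a,b}(x)=axb^*$. This is linear in $a$ and antilinear in $b$, so
$\Theta$ is well defined. It is bijective because the sixteen maps
$\theta_{e_{ki},e_{lj}}:x\mapsto x_{ij}e_{kl}$ form a basis.
By \eqref{eq:comult},
\[
(\theta_{a,b}\bullet\theta_{c,d})(e_{ij})
=\sum_k R_{kk}\,a\,e_{ik}\,b^*c\,e_{kj}\,d^*
=(b|c)\,\theta_{a,d}(e_{ij}),
\]
so $\Theta(p)\bullet\Theta(p')=\Theta(pp')$. Again by \eqref{eq:comult},
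\[
(J\bullet A)(e_{ij})=\sum_kQ_k^{-1}\omega_q(e_{ik})A(e_{kj})=A(e_{ij})
\]
for every $A$, so $J=\Theta(\id_E)$. Finally $\theta_{1,1}=\id$ and
$\theta_{a,b}(x^*)^*=\theta_{b,a}(x)$. Hence Schur idempotence, reality, and
reflexivity of $\Theta(p)$ mean $p^2=p$, $p^*=p$, and $p1=1$ respectively.
\end{proof}

\subsection{Quantum isomorphisms}

\begin{dfn}[{cf.\ Brannan et al.\ \cite[Definitions 3.7, 4.1]{Bigalois}}]
Let $(B,\psi)$, $(B',\psi')$ be quantum sets with ONBs $\{b_i\}$, $\{b'_k\}$,
and let $\mathcal C$ be a unital $C^*$-algebra. A \emph{quantum bijection}
with coefficients in $\mathcal C$ is a unital $*$-homomorphism
\[
\rho:B\to B'\otimes\mathcal C,\qquad \rho(b_i)=\sum_k b'_k\otimes u_{ki},
\]
whose matrix $u=(u_{ki})$ is unitary. It \emph{intertwines} quantum graphs $A$
and $A'$ if $\rho A=(A'\otimes\id)\rho$, or in matrix form $uA=A'u$.
The graphs are \emph{quantum isomorphic} if such a $\rho$ exists with
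$\mathcal C=M_n$ for some $n\ge1$, and \emph{classically isomorphic} if one
can take $n=1$.

For $\G=(B,\psi,A)$, let $C(\Qut(\G))$ be the universal unital $C^*$-algebra
generated by the coefficients $u_{ki}$ of a quantum bijection of $(B,\psi)$
that intertwines $A$ with itself. With the comultiplication
$\Delta u_{ki}=\sum_j u_{kj}\otimes u_{ji}$, it defines the \emph{quantum
automorphism group} $\Qut(\G)$.
\end{dfn}

\begin{lem}\label{lem:compl}
The matrix $u$ of a quantum bijection of $(B,\psi)$ commutes with $J$.
Consequently it intertwines $A$ and $A'$ if and only if it intertwines their
complements.
\end{lem}

\begin{proof}
Let $\xi$ be the coordinate column of $1\in B$. Unitality of $\rho$ gives
$u\xi=\xi$, and unitarity then gives $\xi^*u=\xi^*$. Now
$J=\delta^2\xi\xi^*$.
\end{proof}

\section{Quantum graphs on $M_2$}

Put $a_q=\diag(q^{-1},-q)$ and define
\[
A_1=\id,\qquad A_2(x)=x+a_qxa_q,\qquad A_3=A_2^c,\qquad A_4=A_1^c=J.
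\]
We write $\G_d=(M_2,\omega_q,A_d)$. In the ONB $\{\tilde e_{ij}\}$ we have
$A_2=\diag(q^{-1}\delta,0,0,q\delta)$ and
\[
A_3=\begin{pmatrix}
1&0&0&\delta\\0&1&0&0\\0&0&1&0\\\delta&0&0&1
\end{pmatrix},\qquad
A_4=\begin{pmatrix}
q^{-1}\delta&0&0&\delta\\0&0&0&0\\0&0&0&0\\\delta&0&0&q\delta
\end{pmatrix},
\]
so the spectra of $A_1,\dots,A_4$, with multiplicity, are
\begin{equation}\label{eq:spec}
\{1,1,1,1\},\quad\{q^{-1}\delta,q\delta,0,0\},\quad
\{1+\delta,1,1,1-\delta\},\quad\{\delta^2,0,0,0\}.
\end{equation}

\begin{thm}[{Matsuda \cite[section 3]{Matsuda}; for $q=1$ also Gromada
\cite{Gromada}}]\label{thm:class}
The four $\G_d$ are undirected reflexive quantum graphs, and no two of them
are quantum isomorphic.
\begin{description}
\item[$(1)$] For $q=1$, every undirected reflexive quantum graph on
$(M_2,\omega_1)$ is classically isomorphic to one of them, and $\G_d$ is
$d$-regular.
\item[$(2)$] For $q<1$, every undirected reflexive quantum graph on
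$(M_2,\omega_q)$ is equal to one of them. The graphs $\G_1$ and $\G_4$ are
regular of degrees $1$ and $\delta^2$, while $\G_2$ and $\G_3$ are not regular.
\end{description}
\end{thm}

\begin{proof}
By Lemma \ref{lem:schur}, the real reflexive graphs are the maps
$A=\Theta(p)$ with $p\ge|1)(1|$ an orthogonal projection on $E$. We have to
decide when $A^\dagger=A$. Ranks $1$ and $4$ give $\id$ and $J$, which are
self-adjoint. The complement replaces $p$ by $\id_E-p+|1)(1|$, so it exchanges
ranks $2$ and $3$. It preserves self-adjointness and, by Lemma
\ref{lem:compl}, isomorphism. It therefore suffices to treat rank $2$, where
\[
A=\id+\theta_{a,a},\qquad (1|a)=0,\qquad (a|a)=1.
\]

From $\langle x|aya^*\rangle=\Tr(a^*Qx^*ay)=\langle a^*xQaQ^{-1}|y\rangle$ we
get $\theta_{a,a}^\dagger=\theta_{a^*,\,Q^{-1}a^*Q}$. Thus $A$ is self-adjoint
if and only if
\begin{equation}\label{eq:sa}
|a)(a|=|a^*)(Q^{-1}a^*Q|.
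\end{equation}
Assume \eqref{eq:sa}. Comparing ranges gives $a^*\in\C a$, so after
multiplying $a$ by a phase, which does not change $A$, we have $a^*=a$.
Now \eqref{eq:sa} reads $Qa=aQ$. If $q<1$, this forces $a$ to be diagonal.
If $q=1$, we make $a$ diagonal by a unitary conjugation, which preserves both
inner products and is a classical isomorphism. For $a=\diag(s,t)$ with $s,t$
real, the conditions $(1|a)=0$ and $(a|a)=1$ are
\[
qs+q^{-1}t=0,\qquad qs^2+q^{-1}t^2=\delta,
\]
whose solutions are $a=\pm a_q$. Hence $A=A_2$. Conversely $a_q$ satisfies
\eqref{eq:sa}, so $A_2$ is undirected and reflexive.

A quantum isomorphism makes $A\otimes1_n$ and $A'\otimes1_n$ unitarily
equivalent, so \eqref{eq:spec} separates the four graphs.
A self-adjoint $A$ is regular exactly when $A1$ is scalar. The claims on
regularity thus follow from $A_21=\diag(1+q^{-2},1+q^2)$ and
$A^c1=(1+\delta^2)1-A1$.
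\end{proof}

\section{Quantum automorphism groups of the four graphs}

\subsection{Quantum automorphism groups of $\G_1$ and $\G_4$}

\begin{dfn}[{Woronowicz \cite{Woronowicz}, Podle\'s \cite[section 3]{Podles}}]
The algebra $C(SU_q(2))$ is the universal unital $C^*$-algebra generated by
$\alpha,\gamma$ such that
\[
v=\begin{pmatrix}\alpha&-q\gamma^*\\\gamma&\alpha^*\end{pmatrix}
\]
is unitary, with $\Delta v_{ki}=\sum_jv_{kj}\otimes v_{ji}$.
The quantum group $SO_q(3)$ is its quotient by $\{\pm1\}$: the algebra
$C(SO_q(3))$ is the $C^*$-subalgebra generated by the products
$v_{ki}v_{lj}^*$, with the restriction of $\Delta$.
\end{dfn}

\begin{rmk}\label{rmk:classical}
For $q=1$, unitarity of $v$ says that $\alpha,\gamma,\alpha^*,\gamma^*$
commute and $\alpha^*\alpha+\gamma^*\gamma=1$, so $SU_1(2)=SU(2)$.
The functions $v_{ki}v_{lj}^*$ are then the matrix coefficients of
$\ad:SU(2)\to\Aut(M_2)$. The image of $\ad$ is $\Aut(M_2)=SO(3)$, the rotation
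group of the traceless Hermitian matrices. Hence $SO_1(3)=SO(3)$ by the
Stone--Weierstrass theorem.
\end{rmk}

Let $K,L$ be Hilbert spaces. For an operator
$V=(V_{ki}):\C^2\otimes L\to\C^2\otimes K$ we define
\[
V^\sharp=\begin{pmatrix}V_{22}^*&-qV_{21}^*\\-q^{-1}V_{12}^*&V_{11}^*
\end{pmatrix}:\C^2\otimes K\to\C^2\otimes L.
\]
Then $V^{\sharp\sharp}=V$. When $K=L$, the equation $V^\sharp=V$ says that $V$
has the shape of $v$. So the unital representations of $C(SU_q(2))$ correspond
to the unitaries fixed by $\sharp$.

\begin{lem}\label{lem:sharp}
Let $V:\C^2\otimes L\to\C^2\otimes K$ be unitary. The unital $*$-homomorphism
\[
\rho_V:M_2\to M_2\otimes B(K),\qquad\rho_V(x)=V(x\otimes1)V^*,
\]
has the matrix
\begin{equation}\label{eq:coef}
u_{kl,ij}=(Q_l/Q_j)^{1/2}\,V_{ki}V_{lj}^*
\end{equation}
in the ONB $\{\tilde e_{ij}\}$. It is a quantum bijection of
$(M_2,\omega_q)$ if and only if $V^\sharp$ is unitary.
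\end{lem}

\begin{proof}
We have $\rho_V(e_{ij})=\sum_{k,l}e_{kl}\otimes V_{ki}V_{lj}^*$, and rescaling
the basis gives \eqref{eq:coef}. In other words $u_{kl,ij}=V_{ki}W_{lj}$,
where
\[
W=\begin{pmatrix}V_{11}^*&q^{-1}V_{12}^*\\qV_{21}^*&V_{22}^*\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}V^\sharp
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Thus $u$ is the composition
\[
\C^2\otimes\C^2\otimes K\xrightarrow{\ W_{[23]}\ }
\C^2\otimes\C^2\otimes L\xrightarrow{\ V_{[13]}\ }
\C^2\otimes\C^2\otimes K,
\]
where the brackets show the tensor factors acted on. As $V$ is unitary, $u$ is
unitary if and only if $W$ is, that is, if and only if $V^\sharp$ is.
\end{proof}

\begin{thm}[{So{\l}tan \cite{Soltan}, Matsuda \cite[section 4]{Matsuda}}]
\label{thm:14}
For every $0<q\le1$,
\[
\Qut(\G_1)=\Qut(\G_4)\cong SO_q(3).
\]
In particular this group is $SO(3)$ in the tracial case.
\end{thm}

\begin{proof}
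The equality is Lemma \ref{lem:compl}. Let $\mathcal A=C(\Qut(\G_1))$ and let
$\rho:M_2\to M_2\otimes\mathcal A$ be the universal quantum bijection, with
matrix $u$. Apply Lemma \ref{lem:sharp} to $v=v^\sharp$, in a faithful
representation of $C(SU_q(2))$. By universality we get a surjective
$*$-homomorphism
\[
\varphi:\mathcal A\to C(SO_q(3)),\qquad
\varphi(u_{kl,ij})=(Q_l/Q_j)^{1/2}\,v_{ki}v_{lj}^*.
\]
It respects the comultiplications because
$\Delta(v_{ki}v_{lj}^*)=\sum_{r,s}v_{kr}v_{ls}^*\otimes v_{ri}v_{sj}^*$.
It remains to show that $\varphi$ is injective.

Realize $\mathcal A$ as a unital $C^*$-subalgebra of some $B(K)$. Then $\rho$
is a unital representation of $M_2$ on $\C^2\otimes K$, hence a multiple of
the standard one. So $\rho=\rho_V$ for a unitary
$V:\C^2\otimes L\to\C^2\otimes K$. (Take $L$ to be the range of $\rho(e_{11})$
and $V(\varepsilon_i\otimes\eta)=\rho(e_{i1})\eta$, where
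$\varepsilon_1,\varepsilon_2$ is the standard basis.) By Lemma
\ref{lem:sharp}, $V^\sharp$ is unitary too. Define
\[
\widehat V_{ki}=\begin{pmatrix}0&V_{ki}\\(V^\sharp)_{ki}&0\end{pmatrix}
\in B(K\oplus L).
\]
As operators on $(\C^2\otimes K)\oplus(\C^2\otimes L)$,
\[
\widehat V=\begin{pmatrix}0&V\\V^\sharp&0\end{pmatrix},\qquad
\widehat V^\sharp=\begin{pmatrix}0&V^{\sharp\sharp}\\V^\sharp&0\end{pmatrix}
=\widehat V.
\]
So $\widehat V$ is a unitary fixed by $\sharp$, and there is a representation
$\pi$ of $C(SU_q(2))$ on $K\oplus L$ with $\pi(v_{ki})=\widehat V_{ki}$.
It satisfies
\[
\pi(v_{ki}v_{lj}^*)=
\begin{pmatrix}V_{ki}V_{lj}^*&0\\
0&(V^\sharp)_{ki}\,\bigl((V^\sharp)_{lj}\bigr)^*\end{pmatrix}.
\]
Hence $K$ reduces $\pi\varphi(\mathcal A)$, and by \eqref{eq:coef} we have
$\pi\varphi(x)|_K=x$ for each generator $x=u_{kl,ij}$. The same then holds for
all $x\in\mathcal A$, so $\varphi$ is injective.
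\end{proof}

\begin{rmk}
The generators called $A,G,L$ in \cite{Soltan,Matsuda} correspond under
$\varphi$ to $\alpha\gamma,\gamma^2,\alpha^2$. The relations among them play
no role in the proof.
\end{rmk}

\subsection{Quantum automorphism groups of $\G_2$ and $\G_3$}

\begin{thm}[{Matsuda \cite[section 4]{Matsuda}}]\label{thm:23}
We have
\[
\Qut(\G_2)=\Qut(\G_3)\cong
\begin{cases}O(2)<SO(3)&\text{if }q=1,\\ \T<SO_q(3)&\text{if }q<1.\end{cases}
\]
\end{thm}

\begin{proof}
The equality is Lemma \ref{lem:compl}. By definition $C(\Qut(\G_2))$ is the
quotient of $C(\Qut(\G_1))$ by the relation $uA_2=A_2u$.

Let $q=1$. By Theorem \ref{thm:14} and Remark \ref{rmk:classical}, $u$ is the
matrix of the action of $SO(3)$ on $M_2$, so $\Qut(\G_2)$ is the group of
rotations commuting with $A_2$. Now $A_2/2$ is the orthogonal projection onto
$\C1\oplus\C a_1$. Hence these are the rotations preserving the axis $\R a_1$,
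and they form the group $\{\diag(g,\det g)\mid g\in O(2)\}\cong O(2)$.

Let $q<1$, and let $\rho$ be a quantum bijection intertwining $A_2$ with
itself. Both $\C e_{11}$ and $\C e_{22}$ are eigenspaces of $A_2$, so
$\rho(e_{ii})=e_{ii}\otimes c_i$ for some $c_i$, and $\rho(1)=1$ gives
$c_1=c_2=1$. From $e_{12}=e_{11}e_{12}e_{22}$ we get
$\rho(e_{12})=e_{12}\otimes z$ for some $z$. Therefore
\[
u=\diag(1,z,z^*,1),
\]
and $z$ is unitary. Conversely, for any unitary $z$ this $u$ is unitary,
commutes with $A_2$, and is the matrix of $\rho_V$ for $V=\diag(z,1)$.
So $C(\Qut(\G_2))$ is universally generated by one unitary $z$, with
$\Delta z=z\otimes z$. This is $C(\T)$.
\end{proof}

\subsection{Quantum isomorphisms with graphs on four vertices}

Let $q=1$ and $\Gamma=\Z_2\times\Z_2$. Put
\[
S_1=\{0\},\qquad S_2=\{0,(0,1)\},\qquad
S_3=\Gamma\setminus\{(0,1)\},\qquad S_4=\Gamma.
\]
Let $\G'_d$ be the Cayley graph on $C(\Gamma)=\C^4$, with the uniform state,
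given by $(A'_df)(h)=\sum_{g\in S_d}f(h+g)$. Apart from a loop at each vertex,
these are the edgeless graph, two disjoint edges, the $4$-cycle, and the
complete graph.

\begin{thm}[{Matsuda \cite[section 4.3]{Matsuda}, Gromada
\cite[Proposition 8.1]{Gromada}}]\label{thm:qiso}
For $q=1$ and each $d$, the graphs $\G_d$ and $\G'_d$ are quantum isomorphic,
with coefficients in $M_2$.
\end{thm}

\begin{proof}
The unitaries $\sigma_g=(e_{12}+e_{21})^{g_1}(e_{11}-e_{22})^{g_2}$,
$g\in\Gamma$, form an ONB of $E=L^2(M_2,\omega_1)$, and
$\beta_g=\ad(\sigma_g)$ is an action of $\Gamma$. Lemma \ref{lem:schur} gives
$J=\sum_g\beta_g$, and hence $A_d=\sum_{g\in S_d}\beta_g$ for all $d$. So the
unital $*$-homomorphism
\[
\rho:M_2\to C(\Gamma)\otimes M_2,\qquad\rho(x)(h)=\beta_h(x),
\]
intertwines $A_d$ and $A'_d$. In the ONBs $\{\sigma_g\}$ and
$\{2\cdot1_{\{h\}}\}$ its matrix is
\[
u_{hg}=\tfrac12\beta_h(\sigma_g)=\tfrac12(-1)^{h_1g_2+h_2g_1}\sigma_g.
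\]
This is the normalized character table of $\Gamma$ multiplied by
$\diag(\sigma_g)_{g\in\Gamma}$, a product of two unitaries.
\end{proof}

\begin{cor}\label{cor:monoidal}
There are monoidal equivalences between $SO(3)$ and $S_4^+$, and between
$O(2)$ and $H_2^+$.
\end{cor}

\begin{proof}
We have $S_4^+=\Qut(\G'_1)$ and $H_2^+=\Qut(\G'_2)$ by their definitions
\cite{Wang,BBC}. By \cite[Theorem 4.7]{Bigalois}, quantum isomorphic quantum
graphs have monoidally equivalent quantum automorphism groups. Now apply
Theorems \ref{thm:14}, \ref{thm:23}, and \ref{thm:qiso}.
\end{proof}

\section*{Concluding Remarks}

The size of the matrices matters in section 3, where $\dim E=4$ allows the
complement to reduce every nontrivial case to a single matrix $a$.
It matters less in Theorem \ref{thm:14}, whose proof uses only that $\sharp$
is an involution and that $V^\sharp$ is conjugate to $W$ by a scalar unitary.
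Both facts hold on $M_n$ for $V^\sharp=F\overline VF^{-1}$, where
$\overline V=(V_{ki}^*)_{k,i}$, provided that $F\overline F=\pm1$ and $F^*F$
is proportional to the diagonal density matrix. The role of $SU_q(2)$ is then
played by the free orthogonal quantum group $O_F^+$.

\end{document}
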